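\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\title{Symplectic root numbers and characters of component groups for general reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hG}{\widehat G}
\newcommand{\hT}{\widehat T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\wz}{\omega^{\mathrm{WZ}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\maketitle

\section{Introduction}

\subsection{Distinguished characters for general reductive groups}

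Fix a local field $F$ of characteristic zero. Write $W_F'$ for $W_F \times \SL_2(\C)$ if $F$ is $p$-adic, and for the Weil group $W_F$ otherwise. A symplectic representation $U$ of $W_F'$ has a root number $\epsilon(U) = \epsilon(\frac12,U,\psi) = \pm 1$, which does not depend on the additive character $\psi$. We regard characters of $W_F$ as characters of $F^{\ast}$.

Let $G$ be a quasi-split connected reductive group over $F$, let $T$ be a maximal torus of a Borel subgroup, and let ${}^LG = \hG \rtimes W_F$. Let $V$ be a symplectic representation of ${}^LG$ which comes from an algebraic representation of
\[ \cG = \hG \rtimes \Gamma, \qquad \Gamma = \Gal(E/F) \]
where $E/F$ is a finite Galois extension splitting $G$. By the \emph{split case} we mean that $G$ is split and $W_F$ acts trivially on $V$. For a Langlands parameter $\phi: W_F' \rightarrow {}^LG$, let $Z_{\phi}$ be its centralizer in $\hG$, and let $S_{\phi} = \pi_0(Z_{\phi})$. For a semisimple element $s$ of $\hG$, let $V_s^-$ be its $(-1)$-eigenspace in $V$.

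For classical groups, Gross and Prasad [GrPr] and Gan, Gross, and Prasad [GaGrPr] multiplied the root number $\epsilon(V_s^- \circ \phi)$ by explicit determinants to obtain a character of $S_{\phi}$. This character selects the distinguished member of an L-packet. Wan and Zhang [WaZh2] proposed the following recipe for a general group. Following [BeSaVe], they call $V$ \emph{anomaly free} if
\[ V|_{{}^LT} \cong \rho \oplus \rho^{\vee}, \qquad \det \rho = \chi^2 \cdot \eta|_{{}^LT} \tag{1.1} \]
for a representation $\rho$ and a character $\chi$ of ${}^LT$, and a character $\eta$ of ${}^LG$. An \emph{extended endoscopic triple} $(G',s,\xi)$ consists of a quasi-split group $G'$, a semisimple $s \in \hG$, and an L-embedding $\xi: {}^LG' \rightarrow {}^LG$ which centralizes $s$ and identifies $\widehat{G'}$ with $Z_{\hG}(s)^0$. They call $V$ \emph{anomaly free under endoscopy} if $V_s^-$ is an anomaly free representation of ${}^LG'$ for every such triple.

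Assume this, and assume, as they do, that every endoscopic datum of $G$ comes from an extended triple. Given a semisimple $s \in Z_{\phi}$, write $\phi = \xi \circ \phi_0$ for a triple $(G',s,\xi)$. Let $\eta$ be a character of ${}^LG'$ which satisfies (1.1) for $V_s^-$, and set
\[ \wz_{\phi}(s) = (\eta \circ \phi_0)(-1) \, \epsilon(V_s^- \circ \phi) \]
For the representations $V$ attached to strongly tempered spherical varieties, Conjecture 2.7 of [WaZh2] asserts the following:

\begin{enumerate}
\item The sign $\wz_{\phi}(s)$ does not depend on the triple or on $\phi_0$.

\item It depends only on the image of $s$ in $S_{\phi}$.

\item The resulting function on $S_{\phi}$ is a character.
\end{enumerate}

These assertions are needed in order to state their general epsilon dichotomy conjecture. For the orthogonal Gan-Gross-Prasad model they are verified in Section 3.2 of [WaZh2], from an explicit description of $Z_{\phi}$. For ten further models, an earlier form of them is obtained in many cases in [WaZh1], assuming the local Langlands correspondence and other conjectures. In general $S_{\phi}$ need not be abelian or a $2$-group, and its elements are hard to list.

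\subsection{The corrected root number}

We will replace the character $\eta$ by a cohomology class of degree two. Suppose that $E$ contains the group $\mu_N$ of $N$th roots of unity, with $N$ even. If $H$ is a Lie group with a homomorphism to $\Gamma$, then $\mu_N$ is a local system on the classifying space $BH$. A class $x \in H^2(BH,\mu_N)$ and a homomorphism $\phi: W_F \rightarrow H$ over $\Gamma$ have a local invariant $\langle x, \phi \rangle \in \C^{\ast}$, defined in Section 2.2. A character $\chi$ of $H$ gives a class $c(\chi)$, the image of its first Chern class under $1 \mapsto -1$, and $\langle c(\chi), \phi \rangle = (\chi \circ \phi)(-1)$.

Our main theorem produces a distinguished character for every anomaly free representation. It needs no hypothesis on endoscopic groups.

\begin{theorem} Let $V$ be anomaly free. After enlarging $E$, there exist an even integer $N$ and classes $x_s \in H^2(BZ_{\cG}(s),\mu_N)$, indexed by the semisimple elements $s$ of $\hG$ and compatible with conjugation by $\hG$, with the following properties.

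(i): If $V_s^- \cong U \oplus U^{\vee}$ on a maximal torus of $\hG$ containing $s$, then $x_s$ restricts to $c(\det U)$ on this torus.

(ii): For every parameter $\phi$, there is a character $\omega_{\phi}$ of $S_{\phi}$ such that
\[ \omega_{\phi}(s) = \langle x_s, \phi \rangle \, \epsilon(V_s^- \circ \phi) \]
for all semisimple $s \in Z_{\phi}$.

In the split case we may take $E = F$ and $N = 2$, and the classes $x_s$ do not depend on $F$.
\end{theorem}

Property (i) determines $x_s$ on the identity component of $Z_{\cG}(s)$. It therefore determines $\omega_{\phi}(s)$ up to one constant for each endoscopic datum. In the split case the factors $\langle x_s, \phi \rangle$ satisfy a global product formula (Proposition 2.3.1). By studying the constants, we obtain:

\begin{theorem} Assume that every endoscopic datum of $G$ comes from an extended triple, and that $V$ is anomaly free and anomaly free under endoscopy.

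(i): Assertions 1 and 2 hold. Assertion 3 holds after $\wz_{\phi}(s)$ is multiplied by a root of unity which depends only on the triple $(G',s,\xi)$.

(ii): Assertion 3 holds as stated if $H^1(F,X^{\ast}(Z_G))$ has order at most two, where $Z_G$ is the center of $G$. In particular, it holds if $G$ is adjoint, or if $Z_G$ is an induced torus.

(iii): Assertion 3 holds as stated in the split case.
\end{theorem}

The representation $V$ need not come from a spherical variety. In the split case, a representation which is anomaly free under endoscopy is automatically anomaly free, because a single central element of $\hG$ acts by $-1$ on all irreducible symplectic representations. Outside of cases (ii) and (iii), we do not decide whether the roots of unity in (i) can be omitted. We also do not decide whether one can always take $N = 2$, and we prove nothing about multiplicities.

Two examples show the scope of Theorem 1. It fails for the standard representation of $\hG = \SL_2(\C)$, which is not anomaly free. Indeed, $\langle x_{-1}, \phi \rangle$ would be constant, while $\phi = \chi \oplus \chi^{-1}$ has connected centralizer and root number $\chi(-1)$. On the other hand, it applies in cases where $\wz_{\phi}$ is undefined. Let $\hG$ be the image of $\SL_2(\C)^3$ acting on $V = \C^2 \otimes \C^2 \otimes \C^2$. Its weights are the triples of integers of equal parity, and $V$ is anomaly free, with $\det \rho = 2 \cdot (2,0,0)$. Take $s = (\operatorname{diag}(i,-i),\operatorname{diag}(i,-i),1)$, and let a quadratic extension act by the Weyl elements of the first two factors. Then $\widehat{G'}$ has no nontrivial invariant character, and the weights $(1,1,\pm 1)$ of $V_s^-$ have sum $(2,2,0)$, which is not twice a weight. So $V_s^-$ is not anomaly free.

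Root numbers were first related to characteristic classes by Deligne [De], for orthogonal representations. The second Chern class modulo two appears as an obstruction in the work of Ben-Zvi, Sakellaridis, and Venkatesh [BeSaVe], and in the theory of Coulomb branches [BrDhFiRaTr], [Te]. We encode its vanishing by a class of degree three on a frame bundle, as Redden does for string structures [Re]. The passage from such a class to classes on centralizers is modeled on Dijkgraaf-Witten theory [DiWi]. Our use of the alcove and of commuting triples follows ideas of Borel, Friedman, and Morgan [BoFrMo].

\section{Root numbers as characters}

Theorems 1 and 2 follow from a statement in which no root numbers occur. We write cohomology additively, and we do not assume that reductive groups are connected. If $x \in H^2(BH,\mu_2)$ and $g, h \in H$ commute, we write $x(g,h)$ for the value of $x$ on the torus $B\Z^2 \rightarrow BH$ defined by $g$ and $h$. This is the commutator of lifts of $g$ and $h$ to the double cover of $H$ classified by $x$. It vanishes when $x = c(\chi)$.

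\begin{theorem} Let $V$ be anomaly free. There exist $E$, $N$, and classes $x_s \in H^2(BZ_{\cG}(s),\mu_N)$, compatible with conjugation by $\hG$, such that:

(i): For each reductive subgroup $H$ of $\cG$, there is a homomorphism
\[ y_H : \pi_0(Z_{\hG}(H)) \rightarrow H^2(BH,\mu_N) \]
with the following property. If $s \in Z_{\hG}(H)$ is semisimple, and $V_s^- \cong M \oplus U \oplus U^{\vee}$ as representations of $H$, where $M$ is a sum of irreducible symplectic representations, then
\[ y_H(s) = x_s|_H + c(\det U) \]

(ii): In the split case, $E = F$, $N = 2$, and the classes depend only on $\hG$ and $V$. If $g_1, g_2, g_3$ are commuting semisimple elements of $\hG$, then $x_{g_1}(g_2,g_3)$ is unchanged by permutations of the $g_i$.
\end{theorem}

The proof of Theorem 3 is topological, and is given in Section 3. We assume it for the rest of this section.

\subsection{Symplectic representations}

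Let $V$ be a symplectic representation of a reductive group $H$. The isotypic decomposition has the form
\[ V = \bigoplus_i \, (V_i \otimes M_i) \, \oplus \, V^{\circ} \tag{2.1} \]
where the $V_i$ are distinct irreducible symplectic representations, the $M_i$ are orthogonal spaces, and $V^{\circ}$ has no irreducible symplectic constituent. The centralizer of $H$ in $\Sp(V)$ is $\prod_i \operatorname{O}(M_i) \times C^{\circ}$, where $C^{\circ} \subseteq \Sp(V^{\circ})$ is a product of symplectic and general linear groups.

We call a representation \emph{hyperbolic} if it is isomorphic to $U \oplus U^{\vee}$ for some $U$. A symplectic representation with no irreducible symplectic constituent is hyperbolic. The invariant symplectic form on a representation is unique up to isomorphism, so we may always take $U$ and $U^{\vee}$ to be Lagrangian. All of this follows from Schur's lemma, as in Sections 3 and 4 of [GaGrPr].

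\begin{lemma} If $U$ is a representation of $W_F'$, then $\epsilon(U \oplus U^{\vee}) = (\det U)(-1)$.
\end{lemma}

\begin{proof} This is part of Proposition 5.1 of [GaGrPr]. \end{proof}

\subsection{The local invariant}

Let $H$ be a Lie group with a homomorphism to $\Gamma$, let $\phi: W_F \rightarrow H$ be a continuous homomorphism over $\Gamma$, and let $x \in H^2(BH,\mu_N)$.

If $F$ is $p$-adic, then $\phi$ factors through a discrete group $W_F/J$, with $J$ open in the inertia group. So $\phi^{\ast}x$ lies in
\[ \varinjlim_J H^2(W_F/J,\mu_N) = H^2(F,\mu_N) = \tfrac{1}{N}\Z/\Z \]
The first equality holds by the Hochschild-Serre spectral sequence for inertia, since $\Z$ and $\widehat{\Z}$ have the same cohomology with finite coefficients. We set $\langle x, \phi \rangle = \exp(2\pi i \, \phi^{\ast}x)$.

If $F$ is archimedean, identify the maximal compact subgroup $K$ of $W_F$ with a maximal torus of $\SU(2)$ (for $F = \C$) or with its normalizer (for $F = \R$). The principal $K$-bundle $\SU(2) \rightarrow \Sigma = \SU(2)/K$ and the homomorphism $\phi$ define a map $\Sigma \rightarrow BH$. Here $\Sigma$ is $S^2$ or $\R\mathbb P^2$, and $\pi_1(\Sigma)$ acts on $\mu_N$ through the orientation character. We fix an orientation of $S^2$, and let $\langle x, \phi \rangle \in \mu_N(\C)$ be the value of $x$ on the fundamental class of $\Sigma$.

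In both cases the pairing is a homomorphism in $x$, and is functorial in $H$. For a parameter on $W_F'$, we use its restriction to $W_F$.

\begin{lemma} (i): For a character $\chi$ of $H$, we have $\langle c(\chi), \phi \rangle = (\chi \circ \phi)(-1)$.

(ii): Let $H_1$ be a connected complex reductive group which is closed and normal in $H$. If $x$ vanishes on a maximal torus of $H_1$, then $x$ is pulled back from a unique class on $H/H_1$. In particular, $\langle x, \phi \rangle$ depends only on $\phi$ modulo $H_1$.
\end{lemma}

\begin{proof} (i): Suppose $F$ is $p$-adic. The class $\phi^{\ast}c(\chi)$ comes from $H^2(F,\mu_2)$, which has order two and injects into $H^2(F,\mu_N)$. It is the obstruction to extracting a square root of $\chi \circ \phi$, and a character of $F^{\ast}$ is a square exactly when it is trivial on $-1$. For $F = \C$, the character $(z/|z|)^n$ gives a line bundle of degree $\pm n$ on $S^2$. For $F = \R$, the sign character gives the nontrivial complex line bundle on $\R\mathbb P^2$. Powers of the absolute value contribute to neither side.

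(ii): The space $BH_1$ is simply connected, so $H^2(BH_1,\mu_N) = \Hom(\pi_1(H_1),\mu_N)$. A maximal torus surjects on $\pi_1(H_1)$, so $x$ vanishes on $H_1$. Now use the Serre exact sequence of $BH_1 \rightarrow BH \rightarrow B(H/H_1)$.
\end{proof}

\subsection{The character $\omega_{\phi}$}

\begin{proof} (of Theorem 1) For (i), apply Theorem 3 to a maximal torus $H$ of $\hG$. Its centralizer is connected, so $y_H = 0$.

For (ii), let $H$ be the Zariski closure of the image of $\phi$ in $\cG$. It is reductive, and $Z_{\phi} = Z_{\hG}(H)$. Decompose $V$ as in (2.1). For a semisimple $s \in Z_{\phi}$, we have
\[ V_s^- \cong \bigoplus_i \, (V_i \otimes M_i^-) \oplus U \oplus U^{\vee} \]
where $M_i^-$ is the $(-1)$-eigenspace of $s$ in $M_i$, and $U \oplus U^{\vee}$ is its $(-1)$-eigenspace in $V^{\circ}$. Since $s$ acts orthogonally on $M_i$, its determinant there is $(-1)^{\dim M_i^-}$. Lemmas 2.1.1 and 2.2.1 now give
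\[ \langle x_s, \phi \rangle \, \epsilon(V_s^- \circ \phi) = \langle y_H(s), \phi \rangle \prod_{\epsilon(V_i \circ \phi) = -1} \det(s \mid M_i) \]
Each factor on the right is a character of $S_{\phi}$.
\end{proof}

The product of determinants in this formula has the same form as Arthur's sign character [Ar]. In the split case, the factor $\langle y_H(s), \phi \rangle$ makes it compatible with localization, in the following sense.

\begin{proposition} (Product formula) Let $V$ be an anomaly free representation of $\hG$. Let $k$ be a number field, let $\phi: W_k \rightarrow \hG$ be a continuous homomorphism with semisimple values, and let $s \in \hG$ be a semisimple element centralizing $\phi$. Then $\omega_{\phi_v}(s) = 1$ for almost all places $v$, and
\[ \prod_v \omega_{\phi_v}(s) = \epsilon(\tfrac12, V_s^- \circ \phi) \]
\end{proposition}

\begin{proof} Let $\widetilde H$ be the double cover of $H = Z_{\hG}(s)$ classified by $x_s$. Let $H' = (\widetilde H \times \C^{\ast})/\mu_2$, and let $\nu$ be its character $(h,t) \mapsto t^2$. The pullback of $x_s$ to $H'$ is $c(\nu)$, since both classify the cover $\widetilde H \times \C^{\ast}$. The measurable cohomology group $H^2(W_k,\C^{\ast})$ vanishes [Ra], so $\phi$ lifts to a continuous homomorphism $\phi': W_k \rightarrow H'$. By Lemma 2.2.1, $\langle x_s, \phi_v \rangle = (\nu \circ \phi')_v(-1)$. As $\nu \circ \phi'$ is an idele class character, these numbers are almost all $1$, and their product is $1$.
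\end{proof}

\subsection{The constant attached to an endoscopic triple}

From now until the end of Section 2, we make the assumptions of Theorem 2. Let $\mathfrak e = (G',s,\xi)$ be an extended endoscopic triple, and let $T'$ be a maximal torus of a Borel subgroup of $G'$. Define a parameter $\phi_{\mathfrak e}$ by $w \mapsto \xi(1 \rtimes w)$, and set
\[ d(\mathfrak e) = \omega_{\phi_{\mathfrak e}}(s) \]
Let $\cT$ be the image of ${}^LT'$ in $\cG$. It is a reductive group, whose identity component is a maximal torus of $\hG$. Write $V_s^-|_{{}^LT'} \cong \rho \oplus \rho^{\vee}$ and $\det \rho = \chi^2 \eta$, as in (1.1). Then $y_{\cT}(s) = x_s|_{\cT} + c(\det \rho)$. This class vanishes on $\cT^0$ by Theorem 1 (i), and Lemmas 2.1.1 and 2.2.1 give
\[ d(\mathfrak e) = \langle y_{\cT}(s), \phi_{\mathfrak e} \rangle \tag{2.4} \]

\begin{lemma} If $\phi = \xi \circ \phi_0$, then $\omega_{\phi}(s) = d(\mathfrak e) \, \wz_{\phi}(s)$.
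\end{lemma}

\begin{proof} We regard ${}^LG'$ as a Lie group, after dividing by a small open subgroup of inertia if $F$ is $p$-adic. The class $x' = \xi^{\ast}x_s + c(\eta)$ vanishes on $\widehat{T'}$. By Lemma 2.2.1, the ratio
\[ \omega_{\phi}(s)/\wz_{\phi}(s) = \langle x', \phi_0 \rangle \]
does not depend on the parameter $\phi_0$ of $G'$. Take $\phi_0(w) = 1 \rtimes w$. This parameter lands in ${}^LT'$, so $\wz_{\phi}(s) = 1$ by Lemma 2.1.1, and the ratio is $d(\mathfrak e)$.
\end{proof}

Let $\Lambda = \pi_1(\hG)$. This is the quotient of $X_{\ast}(\hT)$ by the coroot lattice $Q^{\vee}$, and as a Galois module it is $X^{\ast}(Z_G)$. The group $\cG$ acts by conjugation on the universal cover of $\hG$. If $s \in Z_{\phi}$, and $\tilde s$ is a lift of $s$ to this cover, then
\[ w \mapsto \tilde s \cdot \phi(w)(\tilde s)^{-1} \]
is a cocycle with values in $\Lambda$. It depends only on the image of $\phi(w)$ in the finite group $\pi_0(Z_{\cG}(s))$. Let $z_{\phi}(s) \in H^1(F,\Lambda)$ be its class. Since $\Lambda$ is central and discrete, $z_{\phi}$ is a homomorphism on $S_{\phi}$. If $\phi$ factors through $\mathfrak e = (G',s,\xi)$, then $z_{\phi}(s) = z_{\phi_{\mathfrak e}}(s)$, and we denote this class by $z(\mathfrak e)$.

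The group $X_{\ast}(\hT) \rtimes (W \rtimes \Gamma)$, where $W$ is the Weyl group, acts on $X_{\ast}(\hT) \otimes \R$. Let $C$ be an open alcove, and let $\Omega$ be its stabilizer. Since $Q^{\vee} \rtimes W$ permutes the alcoves simply transitively, the projection $\Omega \rightarrow \Lambda \rtimes \Gamma$ is an isomorphism.

\begin{lemma} After conjugating $\mathfrak e$ by $\hG$, we may assume that $\cT^0 = \hT$ and
\[ s \in \exp(2\pi i a) \cdot (\hT^{\cT})^0 \]
with $a \in C$. The map $w \mapsto (a - \phi_{\mathfrak e}(w)a, \, \phi_{\mathfrak e}(w) \bmod \hT)$ is then a homomorphism $W_F \rightarrow \Omega$ whose image fixes $a$. Its projection to $\Lambda$ is a cocycle in the class $z(\mathfrak e)$, and any cocycle in this class can be obtained in this way.
\end{lemma}

\begin{proof} First conjugate so that $\cT^0 = \hT$, and put $R = (\hT^{\cT})^0$. The group $\cT$ preserves a positive system of roots for $Z_{\hG}(s)^0$, so the sum of the positive coroots of this group is a cocharacter of $R$. Hence no root of $\hG$ is identically $1$ on $sR$. The hyperbolic part of $s$ lies in $R$, so the compact elements are Zariski dense in $sR$. One of them is therefore regular, and after conjugating by $W$ it is $\exp(2\pi i a)$ with $a \in C$.

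The displayed affine transformations fix $a$, so they preserve $C$. The claim about the cocycle follows by taking $\exp(2\pi i a)$ in the universal cover, since $z_{\phi_{\mathfrak e}}$ is constant on $sR$. Finally, we may move $a$ by any element of $\Lambda \subseteq \Omega$. This conjugates $\mathfrak e$ by a representative of an element of $W$, and changes the cocycle by an arbitrary coboundary.
\end{proof}

\begin{proposition} The constant $d(\mathfrak e)$ depends only on $z = z(\mathfrak e)$. Writing it as $d(z)$, we have $d(0) = 1$, $d(-z) = d(z)^{-1}$, and
\[ \wz_{\phi}(s) = \omega_{\phi}(s) \, d(z_{\phi}(s))^{-1} \]
\end{proposition}

\begin{proof} Suppose $z(\mathfrak e) = z(\mathfrak e')$. Put both triples in the form of Lemma 2.4.2, with the same cocycle. They then define the same homomorphism $W_F \rightarrow \Omega$. So $\phi_{\mathfrak e}$ and $\phi_{\mathfrak e'}$ agree modulo $\hT$, the two groups $\cT$ are equal, and $a - a'$ is fixed by $\cT$. Thus $s$ and $s'$ lie in the same component of $\hT^{\cT}$, and $y_{\cT}(s) = y_{\cT}(s')$. This class vanishes on $\hT$, so (2.4) and Lemma 2.2.1 (ii) give $d(\mathfrak e) = d(\mathfrak e')$.

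The triple $(G,1,\operatorname{id})$ shows that $d(0) = 1$. Replacing $s$ by $s^{-1}$ shows that $d(-z) = d(z)^{-1}$. The last formula is Lemma 2.4.1.
\end{proof}

Part (i) of Theorem 2 is now immediate. If $H^1(F,\Lambda)$ has order at most two, then Proposition 2.4.3 shows that $d \circ z_{\phi}$ is a character, which gives part (ii).

\subsection{Split groups}

We now prove part (iii) of Theorem 2. The case $F = \C$ is covered by part (ii), so assume $F \neq \C$. We have $\cG = \hG$ and $N = 2$.

Let $\Pi$ be the torsion subgroup of $\Lambda$, so that $H^1(F,\Lambda) = \Hom(W_F,\Pi)$. If $g, h \in \hG$ commute, let $[g,h] \in \Pi$ be the commutator of their lifts to the universal cover. Centralizers of semisimple elements in the simply connected cover $\hG_{\mathrm{sc}}$ of the derived group are connected (Theorem 8.1 of [St]). So for semisimple $g$, the map $h \mapsto [g,h]$ embeds $\pi_0(Z_{\hG}(g))$ in $\Pi$.

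\begin{proposition} There is a character $\theta$ of $\Pi[2]$ such that $d(z) = \theta(z(-1))$ for every $z$ of the form $z(\mathfrak e)$.
\end{proposition}

By Proposition 2.4.3, this implies that $\wz_{\phi}$ is a character. We need three lemmas.

\begin{lemma} Let $g \in \hG$ be semisimple. Every component of $Z_{\hG}(g)$ of order two contains an element of order two.
\end{lemma}

\begin{proof} We may assume $g \in \hT$. The component contains an element which normalizes $\hT$ and a Borel subgroup of $Z_{\hG}(g)^0$ containing $\hT$. Its image $w \in W$ has order two. Let $L$ be the centralizer of $(\hT^w)^0$, so that $w$ lies in the Weyl group of $L$. Every root $\alpha$ of $L$ satisfies $w\alpha = -\alpha$. Hence $\alpha(g)^2 = 1$, and $\alpha$ is not a root of $Z_{\hG}(g)^0$. So $\alpha(g) = -1$.

It follows that no sum of two roots of $L$ is a root, and $L$ is of type $A_1^r$. Thus $w$ is the product of the reflections in the positive roots $\alpha$ of $L$. The product $n$ of their standard representatives satisfies $n^2 = \prod \alpha^{\vee}(-1)$. Since $g = w(g) = g \prod \alpha^{\vee}(-1)$, we have $n^2 = 1$.
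\end{proof}

\begin{lemma} Two commuting elements $w_1, w_2$ of $W$ have commuting representatives in $\hG_{\mathrm{sc}}$.
\end{lemma}

\begin{proof} Work in $\hG_{\mathrm{sc}}$. Let $L$ be the centralizer of the largest subtorus of $\hT_{\mathrm{sc}}$ fixed pointwise by $w_1$ and $w_2$, and let $T_1 = \hT_{\mathrm{sc}} \cap L_{\mathrm{der}}$. Choose representatives $n_1, n_2 \in L_{\mathrm{der}}$. Their commutator lies in the torus $T_1$. Replacing $n_i$ by $t_in_i$, with $t_i \in T_1$, multiplies it by
\[ t_1 \, w_2(t_1)^{-1} \cdot w_1(t_2) \, t_2^{-1} \]
The finite group $\langle w_1, w_2 \rangle$ has no invariants in $\operatorname{Lie}(T_1)$, and hence no coinvariants. So this expression takes every value in $T_1$.
\end{proof}

\begin{lemma} Let $g_1, g_2, g_3 \in \hG$ be commuting semisimple elements with $[g_1,g_2]$ trivial. If $F = \R$, assume also that $[g_1,g_3] \in \Pi[2]$. Then $x_{g_1}(g_2,g_3)$ is trivial.
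\end{lemma}

\begin{proof} Let $H$ be the group generated by $H^0 = Z_{\hG}(g_1)^0$ and $g_3$. It contains $g_2$. There is a parameter $W_F \rightarrow H$ which is surjective on $\pi_0(H)$. If $F$ is $p$-adic, take the unramified parameter sending Frobenius to $g_3$. If $F = \R$, use Lemma 2.5.2.

Since $V_{g_1}^-$ is anomaly free for the resulting endoscopic triple, there is a character $\eta$ of $H^0$, invariant under $g_3$, such that $c(\eta)$ and $x_{g_1}$ agree on a maximal torus. As $\pi_0(H)$ is cyclic, $\eta$ extends to $H$. By Lemma 2.2.1, $x_{g_1}|_H - c(\eta)$ comes from $\pi_0(H)$. Every class in $H^2(\pi_0(H),\mu_2)$ is the class of a character, again because $\pi_0(H)$ is cyclic. So $x_{g_1}|_H$ is the class of a character of $H$.
\end{proof}

\begin{proof} (of Proposition 2.5.1) The finite group $\Pi \subseteq \Omega$ fixes a point $a_0$ of the convex set $C$. Let $s_0 = \exp(2\pi i a_0)$. Then $Z_{\hG}(s_0)$ has identity component $\hT$, and $h \mapsto [s_0,h]$ identifies its component group with $\Pi$. For a subgroup $A$ of $\Pi$, let $\cT_A$ be its preimage in $Z_{\hG}(s_0)$.

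Call $A$ \emph{good} if $V_{s_0}^-$ is hyperbolic on $\cT_A$, and if moreover $A \subseteq \Pi[2]$ when $F = \R$. If $A$ is good, write $V_{s_0}^- \cong U \oplus U^{\vee}$ on $\cT_A$. The class
\[ y_{\cT_A}(s_0) = x_{s_0}|_{\cT_A} + c(\det U) \]
vanishes on $\hT$, so it comes from a unique $d_A \in H^2(A,\mu_2)$. Subgroups of good groups are good, and the formula shows that the classes $d_A$ are compatible with restriction.

We claim that $d_A = c(\theta_A)$ for a character $\theta_A$ of $A$. It suffices to show that the double cover of $A$ defined by $d_A$ is abelian. Let $u_1, u_2 \in A$. By Lemma 2.5.3, they have commuting representatives $n_1, n_2 \in \cT_A$ with $[n_1,n_2]$ trivial. By Theorem 3 (ii),
\[ d_A(u_1,u_2) = x_{s_0}(n_1,n_2) = x_{n_1}(n_2,s_0) \]
Since $[n_1,s_0]$ is the inverse of $u_1$, Lemma 2.5.4 shows that this is trivial. This proves the claim.

Next, $\Pi[2]$ is good, because $\cT_{\Pi[2]}$ has no irreducible symplectic representation. To see this, we compute the Frobenius-Schur indicator of an irreducible representation $Y$ on a maximal compact subgroup. Let $n$ be an element of this subgroup, with image $w \in W$. Integrating over the maximal compact subgroup of $\hT$, we get
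\[ \int \operatorname{tr}((tn)^2 \mid Y) \, dt = \sum_{w\lambda = -\lambda} \lambda(n^2) \dim Y_{\lambda} \]
where the $Y_{\lambda}$ are the weight spaces. By Lemma 2.5.2, $n^2$ has the form $t \, w(t)$ with $t \in \hT$. So each $\lambda(n^2)$ in the sum is $1$, and the indicator is nonnegative. We set $\theta = \theta_{\Pi[2]}$.

Finally, let $z = z(\mathfrak e)$, and let $A$ be the image of $z$. Put $\mathfrak e$ in the form of Lemma 2.4.2. Then $\cT = \cT_A$. Both $a$ and $a_0$ are fixed by $A$, so $s$ and $s_0$ lie in the same component of $\hT^{\cT}$. Applying our hypothesis on $V$ to the endoscopic datum defined by $s_0$ and $\phi_{\mathfrak e}$, we see that $A$ is good. By (2.4),
\[ d(z) = \langle y_{\cT_A}(s_0), \phi_{\mathfrak e} \rangle = \langle d_A, z \rangle = \theta_A(z(-1)) \]
If $u \in A$ has order two, then $\theta_A(u) = -1$ exactly when $d_{\langle u \rangle} \neq 0$, and the same holds for $\theta(u)$. Hence $d(z) = \theta(z(-1))$.
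\end{proof}

Subject to Theorem 3, this finishes the proof of Theorem 2.

\section{Construction of the classes $x_s$}

It remains to prove Theorem 3. We first use the anomaly free condition to kill the second Chern class of $V$ with coefficients in $\mu_N$. This gives an invariant $\tau$, of degree three, for $\cG$-bundles on which $V$ has been trivialized. We apply $\tau$ to the mapping torus of $s$.

A trivialization on the mapping torus amounts to a path from $1$ to $s$. There are two natural choices of path. The first uses only the eigenspaces of $s$, and defines $x_s$. The second uses the decomposition (2.1), is multiplicative in $s$, and defines $y_H$. We will find that they differ by a first Chern class.

For an integral class $b$, we write $\bar b$ for its image under the map of coefficients $1 \mapsto -1$.

\subsection{The second Chern class}

Let $\rho, \chi, \eta$ be as in (1.1). Replace $\chi$ and $\eta$ by the characters which agree with them on $\hT$ and $\hG$, and are trivial on $1 \rtimes W_F$. Then $\det \rho$ and $\chi^2\eta$ differ by a character of $\Gamma$, which we absorb into $\eta$. So we may assume that $\chi$ and $\eta$ are algebraic characters of $\hT \rtimes \Gamma$ and $\cG$.

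It suffices to prove Theorem 3 for $V' = V \oplus \eta \oplus \eta^{-1}$. Indeed, given classes $x_s'$ for $V'$, we take $x_s = x_s' + c(\eta)$ if $\eta(s) = -1$, and $x_s = x_s'$ otherwise. We therefore assume from now on that $V \neq 0$, and that $\det \rho$ is the square of a character of $\hT \rtimes \Gamma$. Then
\[ c_2(V)|_{\hT \rtimes \Gamma} = 2c_2(\rho) - c_1(\rho)^2 \]
is divisible by two.

\begin{proposition} After enlarging $E$, there is an even $N$ with $\mu_N \subseteq E$ such that $\overline{c_2(V)} = 0$ in $H^4(B\cG,\mu_N)$. In the split case, this holds with $E = F$ and $N = 2$.
\end{proposition}

For the split case, compare Proposition 5.1.5 of [BeSaVe].

\begin{proof} Let $D$ be a $\Gamma$-module. The map $B(\hT \rtimes \Gamma) \rightarrow B\cG$ is a fibration with fiber $\hG/\hT$. The integral cohomology of the fiber is free and concentrated in even degrees. In degree two it is the weight lattice $P$ of $\hG_{\mathrm{sc}}$. By the Serre spectral sequence, the kernel of
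\[ H^4(B\cG,D) \rightarrow H^4(B(\hT \rtimes \Gamma),D) \]
is a quotient of $H^1(B\cG,P \otimes D) = H^1(\Gamma,P \otimes D)$. In the split case $\Gamma$ is trivial, and we conclude by taking $D = \mu_2$.

In general, take $D = E^{\ast}$. The group $\Gamma$ permutes the fundamental weights, so $H^1(\Gamma,P \otimes E^{\ast}) = 0$ by Shapiro's lemma and Hilbert's Theorem 90. Hence $\overline{c_2(V)}$ vanishes in $H^4(B\cG,E^{\ast})$. Let $\mu(E)$ be the group of roots of unity in $E$. The class $\overline{c_2(V)} \in H^4(B\cG,\mu(E))$ then comes from $H^3(B\cG,E^{\ast}/\mu(E))$.

The direct limit of the latter groups, as $E$ grows, is computed by a spectral sequence with terms
\[ H^p\bigl(F, H^q(B\hG, \overline{F}^{\ast}/\mu(\overline F))\bigr), \qquad p + q = 3 \]
The coefficients form a $\mathbb Q$-vector space. So these terms vanish for $p > 0$, and also for $q = 3$, since the rational cohomology of $B\hG$ is even. Thus $\overline{c_2(V)}$ vanishes in $H^4(B\cG,\mu(E))$ for $E$ large enough. As $B\cG$ has a model with finite skeleta, we may replace $\mu(E)$ by a finite subgroup.
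\end{proof}

\subsection{The secondary class}

The group $\Sp(V)$ is $2$-connected, and $H^3(\Sp(V),\Z)$ is generated by a primitive class $\kappa$ which transgresses to $c_2$. Consider the principal $\Sp(V)$-bundle
\[ \mathcal P = E\cG \times^{\cG} \Sp(V) \rightarrow B\cG \]
where $E\cG \rightarrow B\cG$ is the universal bundle. By Proposition 3.1.1 and the Serre exact sequence, there is a class $\tau \in H^3(\mathcal P,\mu_N)$ which restricts to $\bar\kappa$ on a fiber. We fix such a class. In the split case, it is chosen independently of $F$.

Let $Q$ be a principal $\cG$-bundle on a CW complex $Y$. A \emph{framing} of $Q$ is a symplectic trivialization $e$ of the associated vector bundle $Q \times^{\cG} V$. The pair $(Q,e)$ is classified by a map $Y \rightarrow \mathcal P$. Pulling back $\tau$, we get a class
\[ \tau(Q,e) \in H^3(Y,\mu_N) \]
with the local coefficients determined by $Q$. It is natural in $Y$, and invariant under deformations of $(Q,e)$.

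\begin{lemma} For any map $g: Y \rightarrow \Sp(V)$, we have $\tau(Q,eg) = \tau(Q,e) + \overline{g^{\ast}\kappa}$.
\end{lemma}

\begin{proof} Pull $\tau$ back along the action map $\mathcal P \times \Sp(V) \rightarrow \mathcal P$. Since $\Sp(V)$ is $2$-connected, the K\"unneth formula shows that the result is determined by its restrictions to the two factors. These are $\tau$ and $\bar\kappa$.
\end{proof}

\subsection{Paths of automorphisms}

Let $X$ be a CW complex of dimension at most three. Every complex symplectic vector bundle $\mathcal V$ on $X$ is trivial, since $B\Sp$ is $3$-connected. By a \emph{path}, we mean a continuous family $\gamma_t$, $0 \leq t \leq 1$, of symplectic automorphisms of $\mathcal V$ with $\gamma_0 = 1$. Paths are multiplied pointwise. A \emph{loop} is a path with $\gamma_1 = 1$.

After trivializing $\mathcal V$, a loop is a map $X \times S^1 \rightarrow \Sp$. We pull back $\kappa$ and integrate over $S^1$ to get its \emph{degree}, an element of $H^2(X,\Z)$. Because $\kappa$ is primitive, the degree is independent of the trivialization, is additive for products and direct sums, and is unchanged when the loop is conjugated by a path.

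A path from $1$ to $-1$ will be called \emph{flat} if, in some trivialization, it is independent of the point of $X$. If $\mathcal U$ is a complex vector bundle on $X$, we have another path from $1$ to $-1$ on $\mathcal U \oplus \mathcal U^{\vee}$, the \emph{half turn}
\[ r_t = (e^{\pi i t}, e^{-\pi i t}) \]

\begin{lemma} (i): Two flat paths differ by a loop of degree zero.

(ii): The half turn differs from a flat path by a loop of degree $\pm c_1(\mathcal U)$.

(iii): The loop $r^2$ has degree divisible by two.
\end{lemma}

\begin{proof} Restriction to the $2$-skeleton is injective on $H^2$, so for (i) and (ii) we may assume that $\dim X \leq 2$. Then any two trivializations are homotopic. Since $\Sp$ is simply connected, (i) follows.

For (ii), $\mathcal U$ is the sum of a line bundle and a trivial bundle. On the trivial summand the half turn is flat, and the line bundle is pulled back from $\C\mathbb P^1$. So we may assume that $\mathcal U$ is the tautological bundle on $X = \C\mathbb P^1$. Then $\mathcal U \oplus \mathcal U^{\vee} = \mathcal U \oplus \mathcal U^{\perp}$ is the trivial bundle $\C^2$. At a line $\ell$, the half turn $r_t$ is the element of $\SU(2)$ with eigenvalue $e^{\pi i t}$ on $\ell$. This maps $\C\mathbb P^1 \times (0,1)$ homeomorphically onto $\SU(2) - \{\pm 1\}$. Closing the path up by a flat one gives a map $\C\mathbb P^1 \times S^1 \rightarrow \SU(2)$ of degree $\pm 1$.

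For (iii), write $r = f\lambda$, with $f$ flat and $\lambda$ a loop. Then $r^2 = f^2 \cdot (f^{-1}\lambda f) \cdot \lambda$. The loop $f^2$ is independent of the point of $X$, so it has degree zero.
\end{proof}

\subsection{Mapping tori}

Let $H$ be a reductive subgroup of $\cG$, and let $S = Z_{\hG}(H)$. Take a principal $H$-bundle on a complex $X$ of dimension at most three. Let $Q$ be the induced $\cG$-bundle, and let $\mathcal V$ be the vector bundle associated to $V$. Each $s \in S$ acts on $Q$ and on $\mathcal V$.

Let $Q_s$ be the $\cG$-bundle on $X \times S^1$ obtained from $Q \times [0,1]$ by identifying $(q,0)$ with $(sq,1)$. Since $s \in \hG$, the local system $\mu_N$ of $Q_s$ is pulled back from $X$. Let $\gamma$ be a path with $\gamma_1 = s$, and let $e$ be a framing of $Q$. Then $(x,t) \mapsto \gamma_t e(x)$ is a framing $\gamma e$ of $Q_s$. We define
\[ \tau(s,\gamma) = \int_{S^1} \tau(Q_s,\gamma e) \in H^2(X,\mu_N) \]

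\begin{lemma} (i): The class $\tau(s,\gamma)$ is independent of $e$, and is constant in continuous families of pairs $(s,\gamma)$. It is zero for $s = 1$ and the constant path.

(ii): If $\lambda$ is a loop, then $\tau(s,\gamma\lambda) = \tau(s,\gamma) + \overline{\deg \lambda}$.

(iii): We have $\tau(ss',\gamma\gamma') = \tau(s,\gamma) + \tau(s',\gamma')$.
\end{lemma}

\begin{proof} By Lemma 3.2.1, changing $e$ changes $\tau(Q_s,\gamma e)$ by a class pulled back from $X$, and such a class has integral zero. The rest of (i) follows from homotopy invariance and naturality. Part (ii) is Lemma 3.2.1.

For (iii), glue $(Q_s,\gamma e)$ and $(Q_{s'},\gamma' e)$ along $X \times \{0\}$, obtaining a framed bundle on $X \times (S^1 \vee S^1)$. Pull it back along the loop which runs once around each circle in turn. The integral of $\tau$ along this loop is $\tau(s,\gamma) + \tau(s',\gamma')$. The pulled back bundle is $Q_{ss'}$, framed by the path $\gamma$ followed by $s\gamma'$. That path is homotopic, with fixed endpoints, to $\gamma\gamma'$.
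\end{proof}

Now let $s \in S$ be semisimple. Its eigenspaces $V_{\alpha}$ are stable under $H$, so they give subbundles $\mathcal V_{\alpha}$ of $\mathcal V$. A \emph{standard path} for $s$ is a direct sum of the following paths:

\begin{itemize}
\item On $\mathcal V_1$, the constant path.

\item On $\mathcal V_{-1}$, a flat path.

\item On $\mathcal V_{\alpha} \oplus \mathcal V_{\alpha^{-1}}$, for $\alpha \neq \pm 1$, the path $(e^{t \log \alpha}, e^{-t \log \alpha})$, for some choice of logarithm.
\end{itemize}

By Lemma 3.3.1, two standard paths differ by a loop whose degree is divisible by two. So $\tau(s,\gamma)$ is the same for all standard paths $\gamma$.

Take $H = Z_{\cG}(s)$, and let $X$ be the $3$-skeleton of a CW model of $BH$, so that $H^2(X,\mu_N) = H^2(BH,\mu_N)$. We define
\[ x_s = \tau(s,\gamma) \]
for a standard path $\gamma$. Standard paths pull back to standard paths. So for any other $H$ centralizing $s$, and any $H$-bundle on any $X$, a standard path computes the pullback of $x_s$. In the same way, the classes $x_s$ are compatible with conjugation by $\hG$.

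\subsection{The homomorphism $y_H$}

\begin{proof} (of Theorem 3 (i)) Let $X$ be the $3$-skeleton of $BH$. Decompose $V$ as in (2.1), and write $V^{\mathrm{sp}} = \bigoplus V_i \otimes M_i$. For each $i$, fix a symplectic trivialization of the bundle on $X$ associated to $V_i$. This trivializes the bundle associated to $V^{\mathrm{sp}}$, in such a way that every $s \in S$ acts by a constant matrix.

Call a path from $1$ to $s \in S$ \emph{isotypic} if it is the direct sum of:

\begin{itemize}
\item A path in $\Sp(V^{\mathrm{sp}})$, which is independent of the point of $X$ in our trivialization.

\item A path in the centralizer $C^{\circ}$ of $H$ in $\Sp(V^{\circ})$.
\end{itemize}

Isotypic paths exist, because both groups are connected. Two of them differ by a loop in $\Sp(V^{\mathrm{sp}}) \times C^{\circ}$. The fundamental group of this group is generated by the loops $\operatorname{diag}(e^{2\pi i t},1, \dots, 1)$ in the general linear factors of $C^{\circ}$. Each of these is the square of a half turn on a summand of $\mathcal V$, so its degree is divisible by two. Hence
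\[ y_H(s) = \tau(s,\gamma) \]
does not depend on the choice of an isotypic path $\gamma$.

A product of isotypic paths is isotypic, so $y_H$ is a homomorphism on $S$ by Lemma 3.4.1 (iii). If $s \in S^0$, then a path from $1$ to $s$ in $S$ is itself isotypic, and shrinking it to the constant path shows that $y_H(s) = 0$. So $y_H$ factors through $\pi_0(S)$.

Let $s$ be semisimple, and write $V_s^- \cong M \oplus U \oplus U^{\vee}$ as in the theorem. The irreducible symplectic constituents of $U$ have trivial determinant, so we may move them into $M$. Then $U \oplus U^{\vee}$ is the $(-1)$-eigenspace of $s$ in $V^{\circ}$, and we may assume that $U$ and $U^{\vee}$ are Lagrangian in it.

Each eigenspace of $s$ in $V^{\mathrm{sp}}$ is a sum of spaces $V_i \otimes M_{i,\alpha}$, so the corresponding subbundle is constant in our trivialization. We may therefore choose a standard path which, on $V^{\mathrm{sp}}$, is independent of the point of $X$. On $V^{\circ}$, this path commutes with $H$, except on $U \oplus U^{\vee}$, where it is flat. If we replace the flat path there by the half turn, we obtain an isotypic path. By Lemmas 3.3.1 (ii) and 3.4.1 (ii),
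\[ y_H(s) = x_s|_H + \overline{c_1(U)} = x_s|_H + c(\det U) \qedhere \]
\end{proof}

\subsection{Commuting triples}

\begin{proof} (of Theorem 3 (ii)) In the split case, Proposition 3.1.1 allows us to take $E = F$ and $N = 2$, and no choice made above involves $F$. It remains to prove the symmetry.

The elements $g_1, g_2, g_3$ have a symplectic basis of common eigenvectors in $V$, so their images lie in a maximal torus $D$ of $\Sp(V)$. They define a flat $\hG$-bundle $Q$ on $Y = (S^1)^3$, and a flat $D$-bundle with the same associated vector bundle. The $D$-bundle is topologically trivial, because its Chern classes are torsion and $H^2(Y,\Z)$ is torsion free. A section of it gives a framing $e$ of $Q$.

The inclusion $D \rightarrow \Sp(V)$ is a product of cocharacters, each of which is null-homotopic. So it is null-homotopic, and by Lemma 3.2.1 the element
\[ \int_Y \tau(Q,e) \in \mu_2 \]
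does not depend on the section. It is unchanged by permutations of the $g_i$, since orientations play no role with coefficients in $\mu_2$.

We now compute $x_{g_1}(g_2,g_3)$ on the torus $X = (S^1)^2$ defined by $g_2$ and $g_3$. Frame the bundle on $X$ by a section of the $D$-bundle. We can choose a standard path $\gamma$ for $g_1$ inside $D$, because on the $(-1)$-eigenspace any path in $D$ is flat for this framing. The resulting framing on $X \times S^1 = Y$ is then a section of the $D$-bundle. So $x_{g_1}(g_2,g_3)$ is the integral above.
\end{proof}

With this, Theorem 3 is proved, and so are Theorems 1 and 2.

\end{document}
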